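\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cube}{\{0,1\}^n}

\title{A layered bound on the entropy of a noisy function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a probability density on the boolean cube, let $T_\e$ be the noise operator, and put $\la=(1-2\e)^2$. Samorodnitsky proved that the entropy of $T_\e f$ is at most the expected entropy $\Ent(f|R)$ of the marginal of $f$ on a random set $R$ of coordinates, sampled at rate $\la$.

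We split the entropy of each marginal into explicit nonnegative layers, $\Ent(f|R)=\sum_{k\ge1}\Ent_k(f|R)$, and show that the $k$-th layer need only be sampled at rate $\la^k$:
\[
\Ent(T_\e f)\ \le\ \sum_{k\ge1}\ \E_{R\sim\la^k}\Ent_k(f|R).
\]
For every $0<\e<1/2$ and every non-product density, this is strictly stronger than both Samorodnitsky's main theorem and his version of Mrs.\ Gerber's lemma. Equality holds exactly for products of noisy parity checks with disjoint supports. For every nonconstant $f$, the bound is asymptotically exact both at high noise and at low noise.

As an application, the information that a binary linear code carries over a symmetric channel is at least an explicit convex combination of the information it carries over erasure channels. This improves a bound of Erez, Ordentlich and Shamai.
\end{abstract}

\section{Introduction}

How much entropy does a random binary vector gain when its bits are flipped independently? Mrs.\ Gerber's lemma \cite{WZ} gives a lower bound in terms of the entropy of the vector. Samorodnitsky \cite{Sam16} obtained better bounds from the entropies of its projections on random sets of coordinates, that is, by comparing noise with erasures. His motivation was the conjecture of Courtade and Kumar \cite{CK}. The inequalities have since been used in the study of hidden Markov processes \cite{Ord} and of error-correcting codes \cite{Haz,PB}.

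In these inequalities a coordinate survives with probability $(1-2\e)^2$, where $\e$ is the noise parameter. Small perturbations of the uniform distribution show that this rate cannot simply be lowered. We show that only the quadratic part of the entropy requires it. For the part of degree $2k$, the rate $(1-2\e)^{2k}$ is enough.

\subsection{Entropy, noise, and conditional biases}

Throughout, $f:\cube\to[0,\infty)$ satisfies $\E f=1$ under the uniform measure, and $\Ent(f)=\E f\log_2 f$. Other nonnegative functions are covered by homogeneity. For $0\le\e\le1/2$, let $Z$ have independent Bernoulli$(\e)$ coordinates, and put
\[
T_\e f(x)=\E f(x\oplus Z),\qquad \la=(1-2\e)^2 .
\]
We write $W_S(x)=(-1)^{\sum_{i\in S}x_i}$ and $\widehat f(S)=\E fW_S$. Thus $T_\e W_S=\la^{|S|/2}W_S$.

For $A\subseteq[n]$, let $\E(f|A)$ be the conditional expectation of $f$ given the coordinates in $A$, and let $\Ent(f|A)$ be its entropy. The notation $R\sim s$ means that $R$ contains each element of $[n]$ independently with probability $s$. We set
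\[
G(s)=\E_{R\sim s}\Ent(f|R).
\]
We abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$ to $A\cup i$ and $A\setminus i$.

\subsubsection{Connection between notions}

Let $X$ have distribution $f/2^n$ and be independent of $Z$. Then
\[
\Ent(f|A)=|A|-H(X_A),\qquad \Ent(T_\e f)=n-H(X\oplus Z).
\]
We call $f$ a \emph{product density} if the coordinates of $X$ are independent.

Let $\sigma_i=(-1)^{X_i}$. For $i\notin A$, define the conditional bias of coordinate $i$ and its even moments by
\[
\theta_{i|A}=\E(\sigma_i\mid X_A),\qquad b_k(i,A)=\E\,\theta_{i|A}^{2k}.
\]
These expectations are over $X$. By Jensen's inequality, $b_k(i,A)$ is nondecreasing in $A$. If $H_2$ is the binary entropy function, then for $|z|\le1$,
\[
C(z):=1-H_2\Big(\frac{1-z}{2}\Big)=\sum_{k\ge1}a_kz^{2k},\qquad a_k=\frac1{2k(2k-1)\ln2},\qquad \sum_{k\ge1}a_k=1 .
\]
The chain rule therefore reads
\begin{equation}\label{eq:chain}
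\Delta_i(A):=\Ent(f|A\cup i)-\Ent(f|A)=\E\,C(\theta_{i|A})=\sum_{k\ge1}a_k\,b_k(i,A).
\end{equation}

\subsection{Mrs.\ Gerber's lemma and its strengthenings}

Let $C^{-1}$ be the inverse of $C$ on $[0,1]$, and let $\phi(x)=C(\sqrt\la\,C^{-1}(x))$. Wyner and Ziv \cite{WZ} proved that $\phi$ is concave, and deduced that $\Ent(T_\e f)\le n\phi(\Ent(f)/n)$. The two inequalities that we improve are the following.

\begin{theorem}[\cite{Sam16}]\label{thm:sam}
For $0<\e<1/2$,
\begin{align}
\Ent(T_\e f)&\le \E_{R\sim\la}\Big(\Ent(f|R)-\sum_{i\in R}\Ent(f|\{i\})\Big)+\sum_{i=1}^n\phi\big(\Ent(f|\{i\})\big),\label{eq:sam1}\\
\Ent(T_\e f)&\le n\,\phi\Big(\frac{G(\la)}{\la n}\Big).\label{eq:sam2}
\end{align}
\end{theorem}

Each of them implies $\Ent(T_\e f)\le G(\la)$. Kougang-Yombi and H\c{a}z{\l}a \cite{KH} allow any sampling rate $s\in[0,1]$, at the price of an additive term. In our notation their bound is
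\begin{equation}\label{eq:kh}
\Ent(T_\e f)\le G(s)+n\max_{0\le z\le1}\big(C(\sqrt\la\,z)-s\,C(z)\big).
\end{equation}
For $X$ uniform on a coset of a linear code, Erez, Ordentlich and Shamai \cite{EOS} improved \eqref{eq:sam2} to
\begin{equation}\label{eq:eos}
I(X;X\oplus Z)\ \ge\ \frac{1-H_2(\e)}{\la}\ \E_{R\sim\la}H(X_R).
\end{equation}

\subsection{Main results}

For $k\ge1$ we define the \emph{$k$-th layer} of $\Ent(f|A)$ to be
\begin{equation}\label{eq:layer}
\Ent_k(f|A)=a_k\,\E_\pi\sum_{j=1}^{|A|}b_k\big(\pi_j,\{\pi_1,\dots,\pi_{j-1}\}\big),
\end{equation}
where $\pi$ is a uniformly random ordering of $A$. The layers are nonnegative and do not depend on $\e$. By \eqref{eq:chain}, they add up to $\Ent(f|A)$.

\begin{theorem}\label{thm:main}
For every $f$ and every $0\le\e\le1/2$,
\[
\Ent(T_\e f)\ \le\ B(f,\e):=\sum_{k\ge1}\ \E_{R\sim\la^k}\Ent_k(f|R).
\]
For $0<\e<1/2$, equality holds if and only if $f=\prod_j(1+x_jW_{S_j})$, where the sets $S_j$ are nonempty and pairwise disjoint, and $|x_j|\le1$.
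\end{theorem}

The equality cases show that none of the rates $\la^k$ can be lowered while the others are kept.

The layers involve moments of biases, whereas Theorem~\ref{thm:sam} uses only the numbers $\Ent(f|A)$. The improvement persists if we too use only these numbers. Let $\widetilde B(f,\e)$ be defined in the same way as $B(f,\e)$, with $b_k(i,A)$ replaced in \eqref{eq:layer} by
\[
\widetilde b_k(i,A)=\big(C^{-1}(\Delta_i(A))\big)^{2k}.
\]

\begin{proposition}\label{pro:compare}
Let $0<\e<1/2$. Then $B(f,\e)\le\widetilde B(f,\e)$, and $\widetilde B(f,\e)$ is at most the right-hand side of each of \eqref{eq:sam1} and \eqref{eq:sam2}. It is strictly smaller than both unless $f$ is a product density.
\end{proposition}

The new bound has the correct leading term at both ends of the range of $\e$.

\begin{theorem}\label{thm:ends}
For every fixed nonconstant $f$,
\[
\lim_{\e\to1/2}\frac{B(f,\e)}{\Ent(T_\e f)}=1
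\qquad\text{and}\qquad
\lim_{\e\to0}\frac{\Ent(f)-B(f,\e)}{\Ent(f)-\Ent(T_\e f)}=1 .
\]
\end{theorem}

As a lower bound on the decrease of entropy, Theorem~\ref{thm:main} can exceed the earlier bounds by an unbounded factor.

\begin{example}\label{ex:set}
Let $f$ be proportional to the indicator of a set $D\subsetneq\cube$. Assume that $D$ contains two adjacent points and that no coordinate is constant on $D$. Majority on an odd number $n\ge3$ of bits is an instance. As $\e\to0$,
\[
\Ent(f)-B(f,\e)=\Theta\big(\e\log(1/\e)\big).
\]
In contrast, the right-hand sides of \eqref{eq:sam1}, \eqref{eq:sam2} and \eqref{eq:kh} are all at least $\Ent(f)-O(\e)$, however $s$ is chosen. The implied constants depend on $D$.
\end{example}

We do not claim that $B(f,\e)$ is smaller than the bound \eqref{eq:kh} for every $f$. Both belong to the following family, in which $\mu=1$ gives \eqref{eq:kh} and $(s,\mu)=(1,\la)$ gives Theorem~\ref{thm:main}.

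\begin{corollary}\label{cor:family}
For all $s,\mu\in[0,1]$,
\[
\Ent(T_\e f)\le\sum_{k\ge1}\ \E_{R\sim s\mu^k}\Ent_k(f|R)+n\max_{0\le z\le1}\big(C(\sqrt\la\,z)-s\,C(\sqrt\mu\,z)\big).
\]
\end{corollary}

For linear codes the layers are proportional to each other, and the bound takes a simple form. We state it for binary memoryless symmetric (BMS) channels. Such a channel draws i.i.d.\ parameters $\e_i\in[0,1/2]$, flips the $i$-th bit with probability $\e_i$, and reveals the $\e_i$ to the receiver.

\begin{corollary}\label{cor:codes}
Let $X$ be uniform on a coset of a binary linear code, and let $Y$ be the output of a BMS channel on input $X$. Put $m_k=\E(1-2\e_1)^{2k}$. Then
\[
I(X;Y)\ \ge\ \sum_{k\ge1}a_k\,\E_{R\sim m_k}H(X_R).
\]
\end{corollary}

The quantity $\E_{R\sim s}H(X_R)=sn-G(s)$ is the mutual information over the erasure channel of capacity $s$. It is concave in $s$ and vanishes at $0$, so its value at $\la^k$ is at least $\la^{k-1}$ times its value at $\la$. For the binary symmetric channel we have $m_k=\la^k$ and $\sum_ka_k\la^k=1-H_2(\e)$. Hence the corollary implies \eqref{eq:eos}. For $0<\e<1/2$ it is strictly stronger unless the code is a subcube, since otherwise the concavity is strict. By Theorem~\ref{thm:main}, it is an equality exactly when the dual code has a basis with disjoint supports.

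\subsection{More on Theorem~\ref{thm:main}}

The proofs of Theorem~\ref{thm:sam} in \cite{Sam16,PW} rest on the strong data processing inequality. It says that noise on one bit multiplies the mutual information between this bit and any other variable by at most $\la$.

\subsubsection{Our improvement}

Noise on coordinate $i$ multiplies $b_k(i,A)$ by exactly $\la^k$. This suggests the rate $\la^k$ for the $k$-th layer. The difficulty is the noise on a conditioning coordinate $j\in A$. It may decrease $b_k(i,A)$ by less than sampling $j$ at rate $\la^k$ does.

We repair this by two summations. First, we treat the effect of $j$ on the bias of $i$ together with the effect of $i$ on the bias of $j$. The random ordering in \eqref{eq:layer} gives these two effects the same weight. Second, we add up the first $K$ layers. For infinitesimal noise, the resulting sum has the desired sign for every $K$. This is a statement about two bits, and it is the main technical step. Since the rates $\la^k$ decrease in $k$, these partial sums are all that is needed to run an interpolation along the noise semigroup.

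\subsubsection{Related work}

The closest results are \eqref{eq:sam1}--\eqref{eq:eos}. Polyanskiy and Wu \cite{PW} explained the comparison with erasures through the less noisy order, and extended it to general channels. Analogues of $\Ent(T_\e f)\le G(\la)$ for $\ell_q$ norms are proved in \cite{Sam19,Sam20,AHO}. They use a single sampling rate, and we do not consider $\ell_q$ norms here. Proofs of the Courtade--Kumar conjecture have recently been given in \cite{Chen,KT,MB}. That inequality concerns boolean functions, and we neither use nor reprove it.

Some of our tools are familiar. Expanding entropy in the even moments of a bias is standard in coding theory, and so is writing entropy as an integral over the erasure rate, as in the area theorem; see \cite{RU}. The chain rule is averaged over orderings in \cite{Sam16}. Noise and sampling are compared through their derivatives in \cite{Sam19}. To our knowledge, the use of a separate rate for each layer and the two-bit inequality are new.

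\subsubsection*{Organization of the paper}

Section~\ref{sec:two} proves the two-bit inequality, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from it. Section~\ref{sec:ends} proves Theorem~\ref{thm:ends}. The other claims are proved in Section~\ref{sec:rest}.

\section{An inequality for two bits}\label{sec:two}

Let $U,V$ be $\pm1$-valued random variables such that all four outcomes have positive probability. Let $U_t$ be obtained by flipping $U$, independently, with probability $(1-e^{-t/2})/2$. Define
\[
\alpha_k(V|U)=-\frac{d}{dt}\Big|_{t=0}\E\big[\E(V|U_t)^{2k}\big],\qquad
\beta_k(V|U)=\E\big[\E(V|U)^{2k}\big]-(\E V)^{2k}.
\]
These measure how much the $2k$-th moment of the bias of $V$ loses when $U$ is made slightly noisy, and when $U$ is erased. Put
\[
g_k(U,V)=\alpha_k(V|U)-k\beta_k(V|U)+\alpha_k(U|V)-k\beta_k(U|V).
\]

\begin{proposition}\label{pro:two}
For every $K\ge1$,
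\[
\sum_{k=1}^Ka_k\,g_k(U,V)\ \ge\ 0 .
\]
Moreover, $g_1(U,V)=0$ if and only if $U$ and $V$ are independent or $\E U=\E V=0$.
\end{proposition}

\subsubsection*{Discussion}

We represent all the numbers $g_k$ as moments of one signed measure on $(-1,1)$. After division by $1-z^2$, this measure has total mass zero. We then show that it gives nonpositive mass to every symmetric interval $[-c,c]$. Up to a negative constant factor, each partial sum in the proposition is an average of these masses.

\subsection{An integral representation}

Write $u=\E U$ and $v=\E V$. The numbers $g_k$ do not change if we exchange $U$ and $V$, or negate either of them. We may therefore assume that
\begin{equation}\label{eq:wlog}
v\ge|u|\qquad\text{and}\qquad\Cov(U,V)\ge0 .
\end{equation}
Put $\delta_U=\Cov(U,V)/(1-v^2)$ and $\delta_V=\Cov(U,V)/(1-u^2)$. The two values of $\E(U|V)$ and the two values of $\E(V|U)$ are, respectively, the endpoints of
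\[
I_U=[\,u-(1+v)\delta_U,\ u+(1-v)\delta_U\,],\qquad I_V=[\,v-(1+u)\delta_V,\ v+(1-u)\delta_V\,].
\]
Both intervals lie in $(-1,1)$, and $u\in I_U$, $v\in I_V$. Define
\[
\kappa_U(z)=\big(vz+u\sgn(z-u)\big)\mathbf 1_{I_U}(z),\qquad
\kappa_V(z)=\big(uz+v\sgn(z-v)\big)\mathbf 1_{I_V}(z),
\]
and $\kappa=\kappa_U+\kappa_V$.

\begin{lemma}\label{lem:rep}
$\displaystyle a_k\,g_k(U,V)=-\frac1{4\ln2}\int_{-1}^1z^{2k-2}\kappa(z)\,dz$.
\end{lemma}

\begin{proof}
Let $\Psi(z)=z^{2k}$ and $x=\E UV$. Put $p_\pm=(1\pm u)/2$, $q_\pm=(v\pm x)/2$ and $\theta_\pm=q_\pm/p_\pm$. Then $I_V=[\theta_-,\theta_+]$, and
\[
\E\,\Psi(\E(V|U))=p_+\Psi(q_+/p_+)+p_-\Psi(q_-/p_-).
\]
Replacing $U$ by $U_t$ multiplies $u$ and $x$ by $e^{-t/2}$. At $t=0$ the derivatives of $p_\pm$ and $q_\pm$ are thus $\mp u/4$ and $\mp x/4$. Since $(z\Psi'-\Psi)'=z\Psi''$, this gives
\begin{equation}\label{eq:alpha}
4\alpha_k(V|U)=x\big(\Psi'(\theta_+)-\Psi'(\theta_-)\big)-u\int_{\theta_-}^{\theta_+}z\Psi''(z)\,dz .
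\end{equation}
Since $2k\Psi(z)=z\Psi'(z)$, we also have
\[
4k\beta_k(V|U)=(v+x)\Psi'(\theta_+)+(v-x)\Psi'(\theta_-)-2v\Psi'(v).
\]
Subtracting,
\[
4\big(\alpha_k(V|U)-k\beta_k(V|U)\big)
=-u\int_{\theta_-}^{\theta_+}z\Psi''\,dz-v\big(\Psi'(\theta_+)+\Psi'(\theta_-)-2\Psi'(v)\big)
=-\int\kappa_V\Psi''\,dz .
\]
Add the same identity with $U$ and $V$ exchanged, and use $a_k\Psi''(z)=z^{2k-2}/\ln2$.
\end{proof}

Let $d\nu=dz/(1-z^2)$, and for $0\le c\le1$ put
\[
P(c)=\int_{-c}^c\kappa\,d\nu .
\]
We have $\sum_{k\le K}z^{2k-2}=(1-z^{2K})/(1-z^2)$ and $1-z^{2K}=\int_{|z|}^12Kc^{2K-1}\,dc$. So Lemma~\ref{lem:rep} gives
\begin{equation}\label{eq:partial}
\sum_{k=1}^Ka_k\,g_k(U,V)=-\frac1{4\ln2}\int_0^1P(c)\,2Kc^{2K-1}\,dc .
\end{equation}

\subsection{The mass of a symmetric interval}

We first deal with long intervals.

\begin{lemma}\label{lem:long}
$P(1)=0$, and $P(c)\le0$ for $v\le c\le1$.
\end{lemma}

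\begin{proof}
The law of $(U,V)$ is proportional to $\exp(h_UU+h_VV+JUV)$ for some real $h_U,h_V,J$. The sign of $J$ is that of the covariance, and the sign of $v\pm u$ is that of $h_V\pm h_U$. Thus \eqref{eq:wlog} gives $J\ge0$ and $h_V\ge|h_U|$.

Substitute $z=\tanh\ell$, so that $d\nu=d\ell$. The intervals $I_U$ and $I_V$ become $[h_U-J,h_U+J]$ and $[h_V-J,h_V+J]$. Let
\[
\omega(h)=\frac12\ln\frac{\cosh(h+J)}{\cosh(h-J)}=\frac12\int_{h-J}^{h+J}\tanh\ell\,d\ell .
\]
Summing the joint law over one of the variables gives $\artanh u=h_U+\omega(h_V)$ and $\artanh v=h_V+\omega(h_U)$. Therefore
\[
\int\kappa_U\,d\nu=2v\,\omega(h_U)-2u\,\omega(h_V)=-\int\kappa_V\,d\nu ,
\]
and $P(1)=0$.

For the second claim it now suffices to show that $\kappa(z)+\kappa(-z)\ge0$ for $v<z<1$. For such $z$, both $u$ and $v$ lie in $(-z,z)$. Hence
\[
\kappa(z)+\kappa(-z)=\eta_U\cdot(vz+u)+\eta_V\cdot(uz+v),
\]
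where $\eta_U=\mathbf 1_{I_U}(z)-\mathbf 1_{I_U}(-z)$, and similarly for $\eta_V$. Since $u\in I_U$, we have $z\in I_U$ if and only if $\ell\le J+h_U$, and $-z\in I_U$ if and only if $\ell\le J-h_U$. The same holds for $V$. It follows that
\[
|\eta_U|=\mathbf 1\big\{J-|h_U|<\ell\le J+|h_U|\big\}\ \le\ \mathbf 1\big\{J-h_V<\ell\le J+h_V\big\}=\eta_V .
\]
Finally, $|vz+u|\le uz+v$, because $(uz+v)\pm(vz+u)=(v\pm u)(1\pm z)\ge0$.
\end{proof}

For short intervals we treat $\kappa_U$ and $\kappa_V$ separately. The next lemma handles $\kappa_U$.

\begin{lemma}\label{lem:short}
Let $|u|\le|v|<1$. Put
\[
z_+(y)=u+(1-v)y,\qquad z_-(y)=u-(1+v)y,\qquad \chi(z)=vz+u\sgn(z-u).
\]
Let $\delta\ge0$ be such that $I=[z_-(\delta),z_+(\delta)]\subset(-1,1)$. Then for every $0\le c<1$,
\[
\int_{I\cap[-c,c]}\chi\,d\nu\ \le\ 0 .
\]
\end{lemma}

\begin{proof}
The claim is invariant under $(u,v,z)\mapsto(-u,-v,-z)$. So within this proof we assume $u\ge0$ and allow $v$ to have either sign. If $c\le u$, then $\chi(z)=vz-u\le0$ on $(-c,c)$, and we are done. Assume $c>u$.

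We note two kinds of intervals on which the integral is nonpositive. First, by the symmetry of $\nu$,
\begin{equation}\label{eq:sym}
\int_{-c}^c\chi\,d\nu=-u\,\nu([-u,u])\le0 .
\end{equation}
Second, for $0\le y\le\delta$,
\begin{equation}\label{eq:skew}
\int_{z_-(y)}^{z_+(y)}\chi\,d\nu\le0 .
\end{equation}
Indeed, this integral vanishes at $y=0$, and its derivative in $y$ is
\[
\frac{(1-v)(vz_++u)}{1-z_+^2}+\frac{(1+v)(vz_--u)}{1-z_-^2}
=\frac{4(u^2-v^2)\,y}{(1-z_+^2)(1-z_-^2)}\ \le\ 0 .
\]
(After clearing denominators, the coefficients of $1$, $y^2$ and $y^3$ vanish.)

Let $y$ be the largest number in $[0,\delta]$ with $[z_-(y),z_+(y)]\subseteq[-c,c]$. If $y=\delta$, the claim is \eqref{eq:skew}. Otherwise one of two cases occurs.

\emph{Case 1: $z_+(y)=c$.} Then $I\cap[-c,c]=[z_0,c]$ for some $z_0\in[-c,z_-(y)]$. To the left of $u$, the function $\chi$ coincides with the affine function $vz-u$, which is nonpositive at $z=u$. So $\chi$ changes sign at most once on $[-c,u)$, and only from positive to negative. Consequently the function $w\mapsto\int_w^c\chi\,d\nu$ attains its maximum over $[-c,z_-(y)]$ at an endpoint. Both endpoint values are nonpositive, by \eqref{eq:sym} and \eqref{eq:skew}.

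\emph{Case 2: $z_-(y)=-c$.} Then $y>0$ and $2u-2vy=z_+(y)+z_-(y)\le0$. Hence $v\ge0$, and $\chi\ge0$ on $(u,c]$. Now $I\cap[-c,c]=[-c,z_1]$ for some $z_1\in[u,c]$, so the integral is at most the one in \eqref{eq:sym}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:two}]
Let $c<v$. For $z\in I_V\cap[-c,c]$ we have $\kappa_V(z)=uz-v\le0$. Also $\int_{-c}^c\kappa_U\,d\nu\le0$, by Lemma~\ref{lem:short}. Thus $P(c)\le0$. Lemma~\ref{lem:long} gives the same conclusion for $c\ge v$, and the first claim follows from \eqref{eq:partial}.

For $k=1$, evaluating the integral in Lemma~\ref{lem:rep} gives $g_1(U,V)=\frac12(u^2\delta_V^2+v^2\delta_U^2)$. This vanishes exactly when $\Cov(U,V)=0$ or $u=v=0$. Uncorrelated bits are independent, so the second claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove a more general inequality, in which each coordinate has its own noise parameter. It is also needed for Corollary~\ref{cor:codes}.

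\subsubsection*{Notation}

\begin{itemize}
\item Fix $r_1,\dots,r_n>0$, and let $\la_i=e^{-r_i}$.
\item For $t\ge0$, let $f_t$ be the density obtained from $f$ by flipping each coordinate $i$ independently with probability $(1-e^{-r_it/2})/2$. It is strictly positive for $t>0$. Let $b_k^t(i,A)$ be the moments of its conditional biases.
\item For $\tau\ge0$, let $R_\tau$ contain each $i$ independently with probability $p_i=p_i(\tau)=\la_i^\tau$.
\item Let
\[
N_k(t,\tau)=\sum_{i=1}^nr_i\,p_i\,\E\,b_k^t(i,R_\tau\setminus i).
\]
\end{itemize}

For any set function $F$, the expectation $\E F(R_\tau)$ is multilinear in the $p_i$. Hence
\begin{equation}\label{eq:russo}
\frac d{d\tau}\E F(R_\tau)=-\sum_ir_i\,p_i\,\E\big[F(R_\tau\cup i)-F(R_\tau\setminus i)\big].
\end{equation}
Taking $F(A)=\Ent(f_t|A)$ and using \eqref{eq:chain}, we get, for $\tau_0\ge0$,
\begin{equation}\label{eq:area}
\E\,\Ent(f_t|R_{\tau_0})=\sum_{k\ge1}a_k\int_{\tau_0}^\infty N_k(t,\tau)\,d\tau .
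\end{equation}

\subsection{The interpolation}

\begin{proposition}\label{pro:general}
$\displaystyle\Ent(f_1)\le\sum_{k\ge1}a_k\int_k^\infty N_k(0,\tau)\,d\tau$.
\end{proposition}

\begin{proof}
For $0\le t\le1$ define
\[
\Phi(t)=\sum_{k\ge1}a_k\int_{k(1-t)}^\infty N_k(t,\tau)\,d\tau .
\]
Then $\Phi(0)$ is the right-hand side of the claim, and $\Phi(1)=\Ent(f_1)$ by \eqref{eq:area}. Each $b_k^t(i,A)$ is a finite sum of terms $p\,(q/p)^{2k}$, with $p$ and $q$ continuous in $t$ and $|q|\le p$. So it is continuous in $t$, also at $t=0$. Since $0\le N_k\le\sum_ir_ie^{-r_i\tau}$, the function $\Phi$ is continuous on $[0,1]$. It remains to show that $\Phi'\le0$ on $(0,1)$.

Fix $0<t<1$. Let $i\ne j$ and $A\subseteq[n]\setminus\{i,j\}$. Draw $X$ with density $f_t$ and condition on $X_A$. Let $\alpha_k(i|j;A)$, $\beta_k(i|j;A)$ and $g_k(i,j;A)$ be the averages over $X_A$ of $\alpha_k(\sigma_i|\sigma_j)$, $\beta_k(\sigma_i|\sigma_j)$ and $g_k(\sigma_i,\sigma_j)$, computed under the conditional law. In particular,
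\[
\beta_k(i|j;A)=b_k^t(i,A\cup j)-b_k^t(i,A).
\]

The derivative of $b_k^t(i,A)$ in $t$ is a sum of contributions from the noise on the individual coordinates. Running the noise on coordinate $i$ for an extra time $t'$ multiplies $\theta_{i|A}$ by $e^{-r_it'/2}$. Noise on $j\in A$ preserves the law of $X_{A\setminus j}$, and acts on the conditional law of $(\sigma_j,\sigma_i)$ as in Section~\ref{sec:two}, at speed $r_j$. Noise on the other coordinates has no effect. Therefore
\[
\partial_t\,b_k^t(i,A)=-k\,r_i\,b_k^t(i,A)-\sum_{j\in A}r_j\,\alpha_k(i|j;A\setminus j).
\]
Write $R_\tau^{ij}=R_\tau\setminus\{i,j\}$. The last identity and \eqref{eq:russo} give, respectively,
\begin{align*}
\partial_tN_k&=-k\sum_ir_i^2p_i\,\E\,b_k^t(i,R_\tau\setminus i)-\sum_{i\ne j}r_ir_jp_ip_j\,\E\,\alpha_k(i|j;R_\tau^{ij}),\\
\partial_\tau N_k&=-\sum_ir_i^2p_i\,\E\,b_k^t(i,R_\tau\setminus i)-\sum_{i\ne j}r_ir_jp_ip_j\,\E\,\beta_k(i|j;R_\tau^{ij}).
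\end{align*}
The single sums cancel in $\partial_tN_k-k\,\partial_\tau N_k$. The weights in the double sums are symmetric in $i$ and $j$, so
\begin{equation}\label{eq:transport}
(\partial_t-k\,\partial_\tau)N_k=-\sum_{i<j}r_ir_jp_ip_j\,\E\,g_k(i,j;R_\tau^{ij}).
\end{equation}

By \eqref{eq:alpha} we have $|\alpha_k|\le2k$, and clearly $0\le\beta_k\le1$. Thus $N_k$ and its two partial derivatives are $O(ke^{-r\tau})$, where $r=\min_ir_i$ and the constant depends only on $r_1,\dots,r_n$. It follows that
\[
\frac d{dt}\int_{k(1-t)}^\infty N_k\,d\tau
=k\,N_k\big(t,k(1-t)\big)+\int_{k(1-t)}^\infty\partial_tN_k\,d\tau
=\int_{k(1-t)}^\infty(\partial_t-k\,\partial_\tau)N_k\,d\tau .
\]
The integral of the absolute value of the last integrand is $O(ke^{-rk(1-t)})$. This is summable in $k$, uniformly for $t$ in compact subsets of $(0,1)$. So we may differentiate $\Phi$ term by term and exchange the sum with the integral. By \eqref{eq:transport},
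\begin{equation}\label{eq:derivative}
\Phi'(t)=-\int_0^\infty\sum_{i<j}r_ir_jp_ip_j\ \E\bigg[\sum_{1\le k\le\tau/(1-t)}a_k\,g_k(i,j;R_\tau^{ij})\bigg]d\tau .
\end{equation}
The sum in brackets is nonnegative by Proposition~\ref{pro:two}.
\end{proof}

\subsection{Proof of the first claim of the theorem}

Put
\[
M_k(s)=\sum_{i=1}^n\E_{R\sim s}b_k(i,R\setminus i).
\]
We claim that
\begin{equation}\label{eq:M}
\E_{R\sim s}\Ent_k(f|R)=a_k\int_0^sM_k(y)\,dy,
\qquad\text{and so}\qquad
B(f,\e)=\sum_{k\ge1}a_k\int_0^{\la^k}M_k(s)\,ds .
\end{equation}
To see this, give the coordinates independent labels $\xi_i$, uniform in $[0,1]$. The set $R=\{i:\xi_i\le s\}$ satisfies $R\sim s$, and the labels order it uniformly at random. Given $\xi_i=y\le s$, each $j\ne i$ precedes $i$ independently with probability $y$. Substituting in \eqref{eq:layer} gives \eqref{eq:M}.

For $\e=0$ and $\e=1/2$ the claim of the theorem is an identity. Otherwise take $\la_i=\la$ for all $i$, so that $f_1=T_\e f$. The substitution $s=\la^\tau$ gives $\int_k^\infty N_k(0,\tau)\,d\tau=\int_0^{\la^k}M_k(s)\,ds$. Proposition~\ref{pro:general} now says that $\Ent(T_\e f)\le B(f,\e)$. \qed

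\subsection{Proof of the second claim of the theorem}

Suppose that $f=\prod_j(1+x_jW_{S_j})$, with disjoint sets $S_j$. Then $|\theta_{i|A}|=|x_j|$ if $i\in S_j$ and $S_j\setminus i\subseteq A$, and $\theta_{i|A}=0$ in all other cases. Hence $\Ent_k(f|A)=a_k\sum_{j:S_j\subseteq A}x_j^{2k}$, and
\[
B(f,\e)=\sum_j\sum_{k\ge1}a_k\la^{k|S_j|}x_j^{2k}=\sum_jC\big(\la^{|S_j|/2}x_j\big)=\Ent(T_\e f).
\]

Conversely, suppose that equality holds. Then $\Phi$ is constant. Take $t=1/2$ in \eqref{eq:derivative}. For $1/2<\tau<1$ the bracket consists of the single term $k=1$. So $g_1(i,j;A)=0$ for all $i,j,A$. Let $X$ now have the positive density $h=f_{1/2}$. By Proposition~\ref{pro:two}, it has the following property:
\begin{quote}
$(*)$\quad Given any value of $X_A$, any two bits $\sigma_i,\sigma_j$ with $i\ne j$ outside $A$ are independent or are both unbiased.
\end{quote}

We show by induction on $n$ that a positive density $h$ with this property has the stated form. A constant density is the empty product. Otherwise let $S$ be a minimal nonempty set with $x=\widehat h(S)\ne0$. Then $\E(h|S)=1+xW_S$.

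Fix $i\in S$. The bias $\theta_{i|S\setminus i}=xW_{S\setminus i}$ never vanishes. Add the coordinates outside $S$ to the conditioning one at a time. By $(*)$, the bias of $\sigma_i$ is unchanged at each step. So $X_i$ and $X_{[n]\setminus S}$ are independent given $X_{S\setminus i}$. Equivalently, the conditional law of $X_{[n]\setminus S}$ given $X_S=y$ does not depend on $y_i$. As this holds for every $i\in S$, the vectors $X_S$ and $X_{[n]\setminus S}$ are independent. The latter also satisfies $(*)$, which completes the induction.

The noise operator taking $f$ to $h$ is invertible, and its inverse acts on such a product by rescaling each $x_j$. So $f$ has the same form. Its coefficients satisfy $|x_j|=|\widehat f(S_j)|\le1$. \qed

\section{Proof of Theorem~\ref{thm:ends}}\label{sec:ends}

\subsection{High noise}

Let $d$ be the least size of a nonempty set $S$ with $\widehat f(S)\ne0$, and let $w=\sum_{|S|=d}\widehat f(S)^2$. As $\la\to0$,
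\[
T_\e f=1+\la^{d/2}\sum_{|S|=d}\widehat f(S)W_S+O(\la^{(d+1)/2}),
\]
and Taylor expansion gives $\Ent(T_\e f)=(1+o(1))\,a_1w\la^d$.

If $|A|<d-1$, then $\theta_{i|A}=0$. If $|A|=d-1$, then $|\theta_{i|A}|=|\widehat f(A\cup i)|$. Hence $M_1(s)=d\,w\,s^{d-1}+O(s^d)$, and the first term of $B(f,\e)$ in \eqref{eq:M} is $a_1w\la^d+O(\la^{d+1})$. Since $M_k\le M_1$, the other terms add up to at most $\int_0^{\la^2}M_1=O(\la^{2d})$. This proves the first limit.

\subsection{Low noise}

Write $\theta_i=\theta_{i|[n]\setminus i}$, and let
\[
L(\la)=\sum_{i=1}^n\E\big[C(\theta_i)-C(\sqrt\la\,\theta_i)\big]=\sum_{k\ge1}a_k(1-\la^k)M_k(1).
\]
We claim that
\begin{equation}\label{eq:sandwich}
\frac{L(\la^n)}n\ \le\ \Ent(f)-B(f,\e)\ \le\ \Ent(f)-\Ent(T_\e f)\ \le\ L(\la).
\end{equation}
By \eqref{eq:M}, $\Ent(f)-B(f,\e)=\sum_ka_k\int_{\la^k}^1M_k(s)\,ds$. The first inequality follows, because $M_k(s)\ge s^{n-1}M_k(1)$. The second inequality is Theorem~\ref{thm:main}.

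For the third, let $Y^{(i)}$ be $X$ with the noise applied to coordinates $1,\dots,i$, and let $X^{(i)}$ be $X$ with the noise applied only to coordinate $i$. By data processing,
\[
H(Y^{(i)})-H(Y^{(i-1)})=I(Z_i;Y^{(i)})\le I(Z_i;X^{(i)})=H(X^{(i)})-H(X).
\]
The right-hand side equals $\E[C(\theta_i)-C(\sqrt\la\,\theta_i)]$. Summing over $i$ proves \eqref{eq:sandwich}.

Since $f$ is not constant, $L(\la)$ is a nonempty finite combination, with fixed positive coefficients, of functions $C(z)-C(\sqrt\la\,z)$ with $0<|z|\le1$. As $\la\to1$, such a function is asymptotic to a positive multiple of $1-\la$ if $|z|<1$, and to a positive multiple of $(1-\la)\log\frac1{1-\la}$ if $|z|=1$. In both cases, replacing $\la$ by $\la^n$ multiplies it by $n+o(1)$. So the ratio of the two outer terms in \eqref{eq:sandwich} tends to $1$. \qed

\section{Remaining proofs}\label{sec:rest}

\subsection{Proof of Proposition~\ref{pro:compare}}

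Define $\widetilde M_k$ in the same way as $M_k$, with $\widetilde b_k$ in place of $b_k$. The proof of \eqref{eq:M} gives
\[
\widetilde B(f,\e)=\sum_ka_k\int_0^{\la^k}\widetilde M_k(s)\,ds,\qquad G(\la)=\sum_ka_k\int_0^\la\widetilde M_k(s)\,ds .
\]

Let $C_K(z)=\sum_{k\le K}a_kz^{2k}$. On $(0,1)$, the function $z^{-2K}C_K'(z)$ decreases and the function $z^{-2K}(C'(z)-C_K'(z))$ increases. So $C_K'/C'$ decreases, which means that $C_K\circ C^{-1}$ is concave. By Jensen's inequality and \eqref{eq:chain},
\[
\sum_{k\le K}a_k\,b_k(i,A)=\E\,C_K(\theta_{i|A})\le C_K\big(C^{-1}(\Delta_i(A))\big)=\sum_{k\le K}a_k\,\widetilde b_k(i,A).
\]
For each $s\in(0,\la)$, apply this with $K=\max\{k:\la^k\ge s\}$. Averaging over $A$, summing over $i$ and integrating in $s$ gives $B(f,\e)\le\widetilde B(f,\e)$.

The increment $\Delta_i(A)=1-H(X_i|X_A)$ is nondecreasing in $A$. Hence each polynomial $\widetilde M_k$ is nondecreasing on $[0,1]$. If $f$ is not a product density, then $\Delta_i([n]\setminus i)>\Delta_i(\emptyset)$ for some $i$. In that case each $\widetilde M_k$ is nonconstant, and so is strictly increasing. (In particular $G$ is convex, and strictly so for non-product $f$.)

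Since $\phi(\Delta_i(A))=\sum_ka_k\la^k\,\widetilde b_k(i,A)$, the right-hand side of \eqref{eq:sam1} equals
\[
G(\la)-\sum_ka_k(\la-\la^k)\widetilde M_k(0)
=\widetilde B(f,\e)+\sum_{k\ge2}a_k\int_{\la^k}^\la\big(\widetilde M_k(s)-\widetilde M_k(0)\big)ds .
\]
The last sum is nonnegative, and is positive for non-product $f$.

For \eqref{eq:sam2}, the monotonicity of $\widetilde M_k$ and then the concavity of $\phi$ give
\[
\widetilde B(f,\e)\le\sum_ka_k\la^{k-1}\int_0^\la\widetilde M_k(s)\,ds
=\frac1\la\int_0^\la\sum_i\E_{R\sim s}\phi\big(\Delta_i(R\setminus i)\big)\,ds
\le n\,\phi\Big(\frac{G(\la)}{\la n}\Big).
\]
The first inequality is strict for non-product $f$. \qed

\subsection{Proof of the claims in Example~\ref{ex:set}}

Some edge of the cube leaves $D$, so for some $i$ we have $|\theta_i|=1$ with positive probability. Hence $L(\la)=\Theta(\e\log(1/\e))$, and the first claim follows from \eqref{eq:sandwich}.

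The assumptions give $|\widehat f(\{i\})|<1$ for all $i$, and $0<\Ent(f)<n$. So the right-hand sides of \eqref{eq:sam1} and \eqref{eq:sam2} are differentiable at $\e=0$, where they equal $\Ent(f)$.

Since $D$ contains an edge, $G'(1)=\sum_i\E\,C(\theta_i)<n$. Choose $z\in[0,1)$ with $nC(z)=G'(1)$. By the convexity of $G$, for every $s$ the right-hand side of \eqref{eq:kh} is at least
\[
G(s)-sG'(1)+nC(\sqrt\la\,z)\ \ge\ G(1)-nC(z)+nC(\sqrt\la\,z)=\Ent(f)-O(\e).
\]
This proves the second claim. \qed

\subsection{Proof of Corollary~\ref{cor:family}}

The first step is the usual coordinate-by-coordinate comparison of two channels, as in \cite{KH}. Choose $\e'\in[0,1/2]$ with $(1-2\e')^2=\mu$. Let $f^{(i)}$ be obtained from $f$ by applying noise $\e$ to the first $i$ coordinates and noise $\e'$ to the others. Put
\[
Q_i=\E_{A\sim s}\Ent\big(f^{(i)}\,\big|\,[i]\cup A\big).
\]
Then $Q_n=\Ent(T_\e f)$ and $Q_0=\E_{A\sim s}\Ent(T_{\e'}f|A)$. By \eqref{eq:chain},
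\[
Q_i-Q_{i-1}=\E\big[C(\sqrt\la\,\theta)-s\,C(\sqrt\mu\,\theta)\big],
\]
where $\theta$ is the conditional expectation of the original bit $\sigma_i$ given the noisy coordinates in $([i]\cup A)\setminus i$. So $Q_n-Q_0$ is at most the last term in the claim.

Now apply Theorem~\ref{thm:main} to the density $\E(f|A)$ on $\{0,1\}^A$. On subsets of $A$, its layers are those of $f$. Sampling $A\sim s$ and then keeping each of its elements with probability $\mu^k$ gives $R\sim s\mu^k$. Hence $Q_0\le\sum_k\E_{R\sim s\mu^k}\Ent_k(f|R)$. \qed

\subsection{Proof of Corollary~\ref{cor:codes}}

Condition on $\e_1,\dots,\e_n$, and put $\la_i=(1-2\e_i)^2$. Assume first that $0<\la_i<1$ for all $i$, and use the notation of Section~\ref{sec:main}.

For a coset of a linear code, every bias $\theta_{i|A}$ takes values in $\{0,\pm1\}$. Thus $N_k(0,\tau)$ does not depend on $k$, and \eqref{eq:area} gives $\int_k^\infty N_k(0,\tau)\,d\tau=\E\,\Ent(f|R_k)$. By Proposition~\ref{pro:general}, the mutual information given the $\e_i$ is
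\[
\sum_iC(\sqrt{\la_i})-\Ent(f_1)\ \ge\ \sum_ka_k\Big(\sum_i\la_i^k-\E\,\Ent(f|R_k)\Big)=\sum_ka_k\,\E\,H(X_{R_k}).
\]
By continuity this holds for all $\la_i\in[0,1]$. After averaging over the independent parameters $\e_i$, the set $R_k$ contains each coordinate independently with probability $\E\,\la_i^k=m_k$. \qed

\end{document}
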